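\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{exam}[defi]{Example}

\begin{document}

\title{{\bf Positively expansive cellular automata \\ are ergodic under weak local noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a one-dimensional cellular automaton which is positively expansive, or bipermutative, and let each cell make rare errors. The probability of an error may depend on the surrounding letters in an arbitrary way, provided that all the error probabilities are of the same order $\eps$. We prove that for small $\eps$, the resulting probabilistic cellular automaton is ergodic, and converges exponentially fast at a rate at least proportional to $\eps$. For this class of automata, ergodicity was known for noises that leave a Bernoulli product measure invariant. Here the invariant measure is unknown, and the automaton is not assumed to have any algebraic structure. We also show that the noise has to be weak: there is a positively expansive automaton which is non-ergodic under a positive noise acting on each cell separately.
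\end{abstract}

\tableofcontents

\section{Introduction}

Start from a cellular automaton (CA) on the line, and suppose that at every step, each cell has a small probability of writing a wrong letter. The result is a probabilistic cellular automaton (PCA). It is said to be \emph{ergodic} if its distribution converges to a limit that does not depend on the initial configuration. Background on PCA can be found in \cite{toom}.

\medskip

Ergodicity is easy to prove when errors are very frequent. When they are rare, it may fail: G\'acs \cite{gacs} built a one-dimensional CA that retains one bit forever in spite of the errors. This raises the problem, put forward by Marcovici, Sablik and Taati \cite{MST}, of finding the dynamical properties of a CA that force its random perturbations to be ergodic. Chaos is an obvious candidate, and its strongest usual form is positive expansivity. But a chaotic CA amplifies every discrepancy, which defeats the usual couplings. The general results available for such automata all require the noise to preserve a Bernoulli product measure, and this property is destroyed by a generic change of the error probabilities.

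\medskip

We prove that every positively expansive CA is ergodic under every weak enough local noise whose error probabilities are comparable with each other. The proof is organized around the finitely many preimages of a configuration, which we call its \emph{branches}. First, averaging repeatedly over the branches turns any local function into a constant. This provides a Markovian measure which is invariant up to the second order in the noise. Second, resampling a few consecutive cells reconnects the left and right halves of the branches at random. So a measure under which some branch is biased over a long distance is far from invariant under resampling, and the noise dissipates a large amount of its relative entropy. Third, we show that this dissipation outweighs the defect of invariance of the Markovian measure. It follows that a local change of the initial configuration is forgotten in total variation, on the whole line.

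\medskip

Section \ref{se-def} contains the definitions, the main theorem and a comparison with earlier work. Branches are studied in Section \ref{se-branch}, and the entropy estimates are gathered in Section \ref{se-entropy}. The Markovian measure is the subject of Section \ref{se-markov}. The proof is completed in Section \ref{se-erg}, and Section \ref{se-strong} deals with strong noise.

\medskip

{\bf Notations.} Intervals of cells are intervals of integers. We write $x_B$ for the restriction of a configuration to a set $B$, $[x_B]$ for the corresponding cylinder, $\mu_B$ for the marginal of a measure, and $\mu(g)$ for an integral. Markov kernels act on measures from the right and on functions from the left. The relative entropy is denoted by $D(\cdot\|\cdot)$ and the total variation distance by $\|\cdot\|$. A function is \emph{local} if it depends on finitely many cells.

\section{Noisy cellular automata}\label{se-def}

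\subsection{Definition of the perturbations}

Let $\A$ be an alphabet with $q\geq 2$ letters. Set $\X=\A^{\Z}$, and let $\sigma$ be the shift, $(\sigma x)_i=x_{i+1}$. The uniform product measure on $\X$ is denoted by $\lambda$.

A CA of radius $r$ is a map $F:\X\to\X$ of the form $F(x)_i=f(x_{[i-r,i+r]})$. A PCA of radius $r$ is given by a probability $p(\cdot\mid w)$ on $\A$ for each $w\in\A^{2r+1}$. It is the Markov kernel $P$ on $\X$ such that
\[
P(x,[y_B])=\prod_{i\in B}p(y_i\mid x_{[i-r,i+r]})\:.
\]
It is \emph{ergodic} if there is a measure $\pi$ such that $\mu P^t$ converges weakly to $\pi$ for every initial measure $\mu$.

\begin{defi}
Let $\kappa\in(0,1]$ and $\eps>0$. The PCA $P$ is a \emph{$(\kappa,\eps)$-perturbation of $F$ of radius $r$} if both $F$ and $P$ can be written with radius $r$, and
\begin{equation}\label{eq-pert}
\forall w\in\A^{2r+1},\ \forall a\neq f(w),\qquad \kappa\eps\leq p(a\mid w)\leq\eps\:.
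\end{equation}
\end{defi}

The radius may be much larger than the minimal radius of $F$. So the errors may depend on cells that $F$ does not read.

\subsection{The main result}

A CA $G$ is \emph{positively expansive} if there is an integer $n_0$ such that, whenever $x\neq x'$, the configurations $G^t(x)$ and $G^t(x')$ differ on $[-n_0,n_0]$ for some $t\geq0$. We allow the window of observation to move.

\begin{defi}
A CA $F$ is \emph{expanding} if $F^j\sigma^k$ is positively expansive for some $j\geq1$ and $k\in\Z$.
\end{defi}

\begin{exam}\rm
Assume that $F(x)_i=f(x_{i+m},\ldots,x_{i+m'})$ with $m<m'$, and that $f$ is \emph{bipermutative}, that is, bijective in its first variable and in its last variable when the others are fixed. Then $F^2\sigma^{-m-m'}$ is bipermutative with neighborhood $[m-m',m'-m]$, hence positively expansive. So $F$ is expanding. This covers $F(x)_i=x_i*x_{i+1}$ for every Latin square $*$, for instance the product in a non-abelian group. It also covers $F(x)_i=x_{i-1}+g(x_i)+x_{i+1}$ modulo $q$, for every map $g$. The class of expanding CA is closed under conjugation by reversible CA.
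\end{exam}

\begin{theo}\label{th-main}
Let $F$ be an expanding CA, and fix $r$ and $\kappa$. There exist $\eps_0>0$ and $c>0$ such that for $\eps\leq\eps_0$, every $(\kappa,\eps)$-perturbation $P$ of $F$ of radius $r$ is ergodic. Moreover, if $\pi$ is its invariant measure, then for every measure $\mu$, every finite set $B$ and every $t\geq0$,
\[
\|(\mu P^t)_B-\pi_B\|\leq |B|\;\eps^{-1}e^{-c\eps t}\:.
\]
\end{theo}

Taking for $\kappa$ the smallest value of $p'$, we get the following.

\begin{cor}
Let $F$ be an expanding CA, and let $p'$ be any local rule with positive probabilities. The PCA in which each cell applies $F$ with probability $1-\eps$, and $p'$ with probability $\eps$, is ergodic for all small enough $\eps>0$.
\end{cor}

Let us compare with what is known. A noise is \emph{zero-range} if it acts on each letter of $F(x)$ separately, through a stochastic matrix. In \cite{MST}, permutative CA are proved to be ergodic under positive zero-range noise whose matrix is doubly stochastic. Surjective or reversible CA with additive noise are treated in \cite{MST,taati}. All these PCA preserve $\lambda$. The most general result of this type is due to Marcovici and Taati \cite{MT}: a PCA with positive rates and a Bernoulli invariant measure is exponentially ergodic. Beyond that setting, Fourier analysis handles the XOR automaton with zero-range noise \cite{MST}, but it relies on linearity. The results of \cite{MST} that allow general small perturbations concern nilpotent CA and CA with a spreading symbol, which erase information by themselves. Theorem \ref{th-main} requires neither an explicit invariant measure nor linearity, and it concerns automata that are surjective.

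\medskip

Until the end of Section \ref{se-erg}, $F$ is expanding and $P$ satisfies \eqref{eq-pert}. Unless otherwise stated, the positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $F$, $r$ and $\kappa$. They may change from line to line, and $\eps$ is small enough in terms of them.

\section{Branches of an expanding CA}\label{se-branch}

\subsection{Preimages as paths}

The elements of $F^{-1}(y)$ are called the \emph{branches} of $y$. The \emph{state} of $x$ at position $i$ is the word $w_i(x)=x_{(i-r,i+r]}$. Consider the de Bruijn graph: its vertices are the words of length $2r$, and each word $w$ of length $2r+1$ is an edge from its prefix to its suffix, labelled by $f(w)$. A configuration $x$ is the same thing as a bi-infinite path, and the edge from $w_{i-1}(x)$ to $w_i(x)$ has label $F(x)_i$.

\begin{lemm}\label{le-cover}
All the configurations have the same finite number $d\geq 1$ of branches. For every large enough $r$, there exists $s\geq 2r$ such that:

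$(a)$ two distinct branches of a configuration have distinct states at every position;

$(b)$ if $F(x')$ coincides with $y$ on $(i-s,i+s]$, then $w_i(x')=w_i(x)$ for some branch $x$ of $y$.
\end{lemm}

\begin{proof}
Two distinct configurations that coincide on a half-line have distinct images. Otherwise, suitable translates of them would contradict the positive expansivity of $F^j\sigma^k$. In other words, $F$ is left- and right-closing. By a classical theorem (see \cite{hedlund} and \cite[Chapter 5]{kurka}), there are then continuous maps $\Gamma_1,\ldots,\Gamma_d:\X\to\X$ such that, for every $y$, the points $\Gamma_m(y)$ are distinct and are exactly the preimages of $y$. At position $0$, assertion $(a)$ follows by compactness, and $(b)$ by uniform continuity. The other positions follow by translation.
\end{proof}

Increasing $r$ does not affect \eqref{eq-pert}, so we assume that $(a)$ and $(b)$ hold. We will often use two consequences.

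\begin{itemize}
\item \emph{Gluing.} If a path labelled by $y_{(i,j]}$ goes from $w_i(x)$ to $w_j(x')$, where $x,x'$ are branches of $y$, then $x=x'$ and the path follows $x$. Indeed, extending the path by $x$ and $x'$ gives a branch of $y$, and $(a)$ applies.
\item \emph{Locality.} If $y$ and $y'$ coincide on $(i-s,j+s]$, then their branches trace the same $d$ paths between positions $i$ and $j$. This follows from $(b)$ and gluing, and remains true for $i=-\infty$ or $j=+\infty$.
\end{itemize}

By locality, the operator
\[
\K\varphi(y)=\frac1d\sum_{x\in F^{-1}(y)}\varphi(x)
\]
maps local functions to local functions. It commutes with the shift.

Let $T(a)$ be the adjacency matrix of the edges labelled by $a$. Given $y$, set $T_{i,j}=T(y_{i+1})\cdots T(y_j)$. For a branch $x$ of $y$, let $L_i(x)$ be the row of $T_{i-s,i}$ indexed by $w_{i-s}(x)$, and let $R_i(x)$ be the column of $T_{i,i+s}$ indexed by $w_{i+s}(x)$. We write $\one$ for a column of ones. The constants $\rho,\rho'$ below are versions of the Welch indices of \cite{hedlund}.

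\begin{lemm}\label{le-LR}
For all branches $x,x'$ of $y$:

$(i)$ $L_{i-1}(x)T(y_i)=L_i(x)$ and $T(y_i)R_i(x)=R_{i-1}(x)$;

$(ii)$ $L_i(x)R_i(x')$ equals $1$ if $x=x'$, and $0$ otherwise;

$(iii)$ $T_{i,j}=\sum_{x\in F^{-1}(y)}R_i(x)L_j(x)$ as soon as $j\geq i+2s$;

$(iv)$ the sums $\rho=L_i(x)\one$ and $\rho'=\one^{\top}R_i(x)$ are positive constants.

\noindent Moreover, if $X$ has law $\lambda$, then $F(X)$ has law $\lambda$ and, given $F(X)$, the branch $X$ is uniform.
\end{lemm}

\begin{proof}
Consider a path labelled by $y_{(i-1-s,i]}$ and starting from $w_{i-1-s}(x)$. Extend it to the left along $x$. By $(b)$ and gluing, its state at position $i-s$ is $w_{i-s}(x)$. This proves the first half of $(i)$, and the second half is symmetric. Assertion $(ii)$ is the gluing property. For $j=i+2s$, we get $(iii)$ by sorting the paths according to their middle state, and the general case follows from $(i)$.

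Let us prove $(iv)$. The local function $x\mapsto L_0(x)\one$ reaches its maximum $\rho\geq1$ at some $x$. Let $y'$ coincide with $F(x)$ on $(-\infty,0]$. By $(b)$, we have $L_0(x)=L_0(x')$ for some branch $x'$ of $y'$, so that
\[
L_0(x)T(y'_1)\cdots T(y'_n)\one=L_n(x')\one\leq\rho\:.
\]
The sum of the left-hand side over the $q^n$ words $y'_1\cdots y'_n$ is $q^n\rho$, so equality always holds. Hence $L_n(z)\one=\rho$ for every $z$ that coincides with $x$ on $(-\infty,r]$. For large $n$, this puts no constraint on the cells on which $L_n(z)$ depends. So the function is constant. The case of $\rho'$ is symmetric.

Finally, by $(iii)$ and $(iv)$, for $n\geq s$ there are $d\rho\rho'$ paths labelled by $y_{(-n,n]}$, whatever $y$. Exactly $\rho\rho'$ of them follow a given branch between positions $-n+s$ and $n-s$. Since all the paths are equally likely under $\lambda$, the last assertion follows.
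\end{proof}

\subsection{Two independence properties}

The first property says that under $\lambda$, a finite set of cells is independent of the whole configuration obtained after enough steps. For a single cell and a bipermutative rule, this is contained in \cite[Section 5.2]{MM}.

\begin{lemm}\label{le-nil}
If $\varphi$ is local, then $\K^t\varphi$ is the constant $\lambda(\varphi)$ for all large enough $t$.
\end{lemm}

\begin{proof}
Let $G$ be a positively expansive CA obtained by composing a power of $F$ with a power of $\sigma$. Let $\K_G$ be the operator that averages over $G$-preimages. It is a power of $\K$ composed with a shift, and $\lambda(\K\varphi)=\lambda(\varphi)$. So it is enough to prove that $\K_G^t\varphi$ is eventually constant.

By compactness, there exists $k\geq1$ with the following property: if $m\geq n_0$ and $G^t(x),G^t(x')$ coincide on $[-m,m]$ for $0\leq t\leq k$, then $x,x'$ coincide on $[-m-1,m+1]$. By locality, there exists $c_1$ such that if $y,y'$ coincide on $[-m,m]$ with $m\geq 2c_1$, their $G$-preimages can be matched so as to coincide on $[-m+c_1,m-c_1]$.

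Set $n=n_0+(k+2)c_1$, and let $y,y'$ coincide on $[-n,n]$. Match their preimages generation after generation. We claim that matched points of generation $t$ coincide on $[-m_t,m_t]$, where $m_t=n-kc_1+\lfloor t/k\rfloor$. This is clear for $t<k$. Let $t\geq k$, and assume the claim for the earlier generations. Two matched points of generation $t$ coincide on $[-n_0,n_0]$, and their first $k$ images coincide on $[-m_t+1,m_t-1]$. Applying the defining property of $k$ for $m=n_0,\ldots,m_t-1$ in turn, we obtain the claim.

So for large $t$, the function $\K_G^t\varphi$ depends only on the cells of $[-n,n]$. The same holds for $\K_G^t(\varphi\circ\sigma^{2n+1})$. Thus $\K_G^t\varphi$ also depends only on an interval disjoint from $[-n,n]$, and it is constant.
\end{proof}

Given $y$, a function $\varphi$ on $\X$ defines a vector indexed by the branches of $y$. Accordingly, we set
\[
\langle\varphi,\varphi'\rangle(y)=\sum_{x\in F^{-1}(y)}\varphi(x)\varphi'(x),\qquad |\varphi|_2=\langle\varphi,\varphi\rangle^{1/2}\:.
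\]
These are functions of $y$. We say that $\varphi$ is \emph{balanced} if $\K\varphi=0$.

For a finite set $B$, let $U_B$ be the kernel that replaces the letters of $B$ by independent uniform letters, and set $U_i=U_{\{i\}}$. Set also $s_1=2s+2r$ and $B(k)=(k+s,k+s+2r]$.

\begin{lemm}\label{le-cut}
Assume that $\varphi$ is balanced and depends only on the cells of $(-\infty,k]$, and that $\varphi'$ depends only on the cells of $(k+s_1,+\infty)$. Then $|\varphi|_2$ and $|\varphi'|_2$ do not depend on $y_{B(k)}$, and
\[
U_{B(k)}\langle\varphi,\varphi'\rangle=0\:.
\]
\end{lemm}

\begin{proof}
By locality, changing $y_{B(k)}$ affects neither the set of left parts of the branches, up to position $k$, nor the set of their right parts, from position $k+s_1$ on. This gives the first assertion. All the entries of $(\sum_aT(a))^{2r}$ are equal to $1$. So the number of values of $y_{B(k)}$ for which the left part of $x$ is joined to the right part of $x'$ is
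\begin{equation}\label{eq-join}
L_{k+s}(x)\Bigl(\sum_aT(a)\Bigr)^{2r}R_{k+s+2r}(x')=\rho\rho'\:.
\end{equation}
Therefore the sum of $\langle\varphi,\varphi'\rangle$ over $y_{B(k)}$ is $\rho\rho'\sum_x\varphi(x)\sum_{x'}\varphi'(x')=0$.
\end{proof}

\subsection{Passing from one branch to another}

Let $x\neq x'$ be branches of $y$. We say that $x$ is \emph{linked} to $x'$ at $i$ if some configuration coincides with $x$ near $-\infty$, with $x'$ near $+\infty$, and has an image that differs from $y$ only at $i$. By locality, this means that there is a path from $w_{i-1-s}(x)$ to $w_{i+s}(x')$ labelled by $y$ except at $i$. We regard the links as undirected edges between branches.

\begin{lemm}\label{le-link}
There exists $n_1$ such that, with $\lambda$-probability at least $1/2$, the links located in $[-n_1,n_1]$ connect all the branches of $y$.
\end{lemm}

\begin{proof}
It is enough to show that the graph of all the links is almost surely connected. The triples $(y,x,x')$ carry a finite shift-invariant measure, given by $\lambda$ and the counting measure on pairs of branches. By the Poincar\'e recurrence theorem, almost every $y$ has the following property: two branches that are linked somewhere are linked arbitrarily far to the left and to the right. Fix $y$ such that all its finite modifications have this property. Almost every $y$ qualifies.

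The branches of all these modifications have the same $d$ left tails and the same $d$ right tails. For each modification, the connected components of the graph define a partition of the left tails. It can be read from the links far to the left, so it is the same for all the modifications. The same is true on the right. Each modification thus defines a bijection between the left classes and the right classes.

Let two modifications $y'$ and $y''$ differ in one cell. A branch of $y''$ has the left tail of a branch $x$ of $y'$ and the right tail of a branch $x'$ of $y'$, and $x,x'$ are equal or linked. So $y'$ and $y''$ define the same bijection. It follows that all the modifications define the same bijection. But by \eqref{eq-join}, each left tail is joined to each right tail in some modification. Hence there is only one class.
\end{proof}

We denote by $\gamma(y)$ the indicator of the event of Lemma \ref{le-link}. It is a local function.

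\section{Entropy and resampling}\label{se-entropy}

\subsection{Basic inequalities}

For a probability measure $\mu$ on $\X$, set
\[
e_i(\mu)=D(\mu\|\mu U_i)+D(\mu U_i\|\mu),\qquad e_B(\mu)=\sum_{i\in B}e_i(\mu)\:.
\]
This is the entropy production associated with uniform resampling, as in the method of Holley and Stroock \cite{HS}. A kernel that commutes with $U_i$ cannot increase $e_i$. If $X$ has law $\mu$, we have $D(\mu\|\mu U_B)=|B|\log q-H(X_B\mid X_{B^c})$. The chain rule reads
\begin{equation}\label{eq-chain}
D(\mu\|\mu U_{B\cup B'})=D(\mu\|\mu U_B)+D(\mu U_B\|\mu U_BU_{B'})\:.
\end{equation}
The last term is at most $D(\mu\|\mu U_{B'})$, so that $D(\mu\|\mu U_B)\leq e_B(\mu)$.

\begin{lemm}\label{le-ent}
Let $B$ be finite, and let $g$ be bounded and measurable.

$(i)$ If $g$ depends only on the cells of $B$, then $\mu(g)\leq e_B(\mu)+\log\lambda(e^g)$.

$(ii)$ Assume that $U_Bg=0$ and $|g|\leq M$, where the function $M$ does not depend on the cells of $B$. Then $\mu(g)\leq t\,e_B(\mu)+\mu(M^2)/t$ for every $t>0$.

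$(iii)$ For every $\delta>0$, there exists $\Lambda\geq1$, depending only on $\delta$ and $|B|$, such that if $0\leq g\leq1$, then $\mu(U_Bg)\leq\delta\,e_B(\mu)+\Lambda\,\mu(g)$.
\end{lemm}

\begin{proof}
Assertion $(i)$ is the variational inequality for $D(\mu_B\|\lambda_B)\leq D(\mu\|\mu U_B)$. For $(ii)$, apply Pinsker's inequality conditionally on the cells outside $B$, and then the Cauchy--Schwarz inequality. We get $\mu(g)^2\leq 2D(\mu\|\mu U_B)\,\mu(M^2)$, which is enough. For $(iii)$, the variational inequality gives, for every $t>0$,
\[
t\,\mu(U_ig)\leq D(\mu U_i\|\mu)+\log\mu(e^{tg})\leq e_i(\mu)+e^t\mu(g)\:.
\]
Apply this to $U_{B\setminus\{i\}}g$ with $t=1/\delta$. Then use induction on $|B|$, with $\delta te^{-t}$ in place of $\delta$.
\end{proof}

\subsection{Averages along the branches}\label{sse-averages}

We work with three lengths and two thresholds:
\[
h=\lfloor\eps^{-0.46}\rfloor,\qquad h'=\lfloor\eps^{-2/3}\rfloor,\qquad \ell=\lfloor\eps^{-1.02}\rfloor,\qquad \theta=\eps^{0.22},\qquad\theta'=\eps^{0.32}\:.
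\]
The exponents are not optimized. Set
\[
\omega_i=(1-1/\ell)^{|i|},\qquad \E(\mu)=\sum_{i\in\Z}\omega_i\,e_i(\mu)\:.
\]
Over a distance $1/\eps$, the weights vary by a factor that tends to $1$ as $\eps\to0$.

A function $\varphi$ is \emph{admissible} if it is balanced, is bounded by $C_0$, and depends only on the cells of $[-C_0,C_0]$. Here $C_0$ is a constant depending only on $F,r,\kappa$, large enough for the three functions of Section \ref{sse-filter}. We set
\[
S_{k,n}\varphi=\frac1n\sum_{i=k+1}^{k+n}\varphi\circ\sigma^i,\qquad \Theta_t(v)=\bigl(\max(|v|_2-t,0)\bigr)^2\:.
\]
The function $\Theta_t$ is convex. Let $I_k$ be the indicator of the event $S_{k,h'}\gamma(y)<1/4$.

\begin{lemm}\label{le-ld}
Let $\varphi$ be admissible, and assume that $n\leq1/\eps$, $0<t\leq 1$ and $nt^2\geq\eps^{-0.01}$. For every $\mu$,
\[
\sum_k\omega_k\,\mu\bigl(\Theta_t(S_{k,n}\varphi)\bigr)\leq C\E(\mu)+C\ell\eps^2,\qquad \sum_k\omega_k\,\mu(I_k)\leq C\E(\mu)+C\ell\eps^2\:.
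\]
\end{lemm}

\begin{proof}
Set $S=S_{k,n}\varphi$, and let $X$ have law $\lambda$. Given that $|S|_2(F(X))\geq z$, we have $|S(X)|\geq z/\sqrt d$ with probability at least $1/d$. Since $\lambda(S)=0$, the bounded differences inequality gives $\lambda(|S|_2\geq z)\leq 2d\,e^{-2cnz^2}$. Therefore
\[
\lambda\bigl(e^{cn\Theta_t(S)}\bigr)\leq1+Ce^{-cnt^2}\:.
\]
By locality, $\Theta_t(S)$ depends only on the cells of $B=(k-C,k+n+C]$. Lemma \ref{le-ent}$(i)$ yields $\mu(\Theta_t(S))\leq Ce_B(\mu)/n+\eps^2$, and we sum over $k$. The second bound follows in the same way from $\lambda(I_k)\leq e^{-2ch'}$.
\end{proof}

The constant in front of $\E(\mu)$ is too large for our purpose, because the bias created by the noise is of the same order as the noise itself. The next proposition makes it arbitrarily small. The idea is that resampling creates a kink in the partial sums of $\varphi$, and that a bounded convex quantity cannot register kinks at every scale.

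\begin{prop}\label{pr-kink}
Let $\delta>0$. If $\eps$ is small enough in terms of $\delta$, then for every admissible $\varphi$ and every $\mu$,
\[
\sum_k\omega_k\,\mu\bigl(\Theta_\theta(S_{k,h}\varphi)\bigr)\leq\delta\,\E(\mu)+C\ell\eps^2\:.
\]
\end{prop}

\begin{proof}
Let $m$ be an integer, to be chosen in terms of $\delta$. Set $n_m=h$ and $n_j=\lfloor n_{j+1}/2\rfloor-s_1-\lceil C_0\rceil$ for $0\leq j<m$. Set $t_j=2^{j-m}\theta$ and
\[
\mathcal S_j=\sum_k\omega_k\,\mu\bigl(\Theta_{t_j}(S_{k,n_j}\varphi)\bigr)\:.
\]
Fix $j<m$ and $k$, and write $\Theta=\Theta_{t_j}$. Let $v$ and $v'$ be the averages of $\varphi\circ\sigma^i$ over the first and the last $n_j$ indices of $(k,k+n_{j+1}]$. For small $\eps$, we have $|S_{k,n_{j+1}}\varphi-(v+v')/2|_2\leq C/n_j\leq t_j$. Hence
\begin{equation}\label{eq-double}
2\Theta_{t_{j+1}}(S_{k,n_{j+1}}\varphi)\leq\Theta(v)+\Theta(v')-g,\qquad\mbox{where }\ g=\Theta(v)+\Theta(v')-2\Theta\Bigl(\frac{v+v'}2\Bigr)\:.
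\end{equation}
By convexity, $0\leq g\leq C$.

Lemma \ref{le-cut} applies to $v$ and $v'$, with a set $B$ of $2r$ cells. So $\Theta(v)$ and $\Theta(v')$ do not depend on $y_B$, and at least one value of $y_B$ gives $\langle v,v'\rangle\leq0$. For this value,
\[
|v+v'|_2\leq(|v|_2^2+|v'|_2^2)^{1/2}\leq(\Theta(v)+\Theta(v'))^{1/2}+\sqrt2\,t_j\:,
\]
so that $g\geq(\Theta(v)+\Theta(v'))/2$. Thus $U_Bg\geq c_0(\Theta(v)+\Theta(v'))$, with $c_0=q^{-2r}/2$. By Lemma \ref{le-ent}$(iii)$, for every $\delta'>0$ there exists $\Lambda\geq1$, independent of $m$ and $\eps$, such that
\[
c_0\,\mu(\Theta(v)+\Theta(v'))\leq\delta'e_B(\mu)+\Lambda\,\mu(g)\:.
\]
Insert this lower bound on $\mu(g)$ in \eqref{eq-double}, multiply by $\omega_k$ and sum over $k$. For $\eps$ small in terms of $\Lambda$, the slow variation of the weights gives
\[
\mathcal S_{j+1}\leq\Bigl(1-\frac{c_0}{2\Lambda}\Bigr)\mathcal S_j+\frac{2r\delta'}{\Lambda}\,\E(\mu)\:.
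\]
Since $n_0t_0^2$ is equivalent to $8^{-m}\eps^{-0.02}$, Lemma \ref{le-ld} applies to $\mathcal S_0$. We obtain
\[
\mathcal S_m\leq\Bigl(1-\frac{c_0}{2\Lambda}\Bigr)^m\bigl(C\E(\mu)+C\ell\eps^2\bigr)+\frac{4r\delta'}{c_0}\,\E(\mu)\:.
\]
It remains to choose $\delta'$ small, and then $m$ large.
\end{proof}

\section{An almost invariant Markovian measure}\label{se-markov}

\subsection{Construction}

As in \cite{MT}, we split off a zero-range part of the noise. Let $N_t$ be the kernel under which the cells are resampled uniformly, independently and at rate $1$, during a time $t$. Set $\eta=\kappa\eps/2$. For $u\in[0,\eta]$, let $P_u$ be the PCA with rule
\[
p_u(a\mid w)=1/q+e^{\eta-u}\bigl(p(a\mid w)-1/q\bigr)\:.
\]
For $a\neq f(w)$, we have $\kappa\eps/2\leq p_u(a\mid w)\leq\eps$. Furthermore $P_\eta=P$, and $P_{u'}=P_uN_{u'-u}$ for $u\leq u'$. All the estimates below are uniform in $u$.

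\begin{prop}\label{pr-nu}
There is a shift-invariant Markovian measure $\nu$, of order at most $C$ and with transition probabilities $1/q+O(\eps)$, such that for every local function $g$ and every $u\in[0,\eta]$,
\[
\nu P_u(g)=\nu(g)+O(\eps^2)\:.
\]
Here the implied constant also depends on $g$.
\end{prop}

\begin{proof}
For local functions $\varphi,g$ with $\lambda(\varphi)=0$, set $[\varphi,g]=\sum_{i\in\Z}\lambda(g\cdot\varphi\circ\sigma^i)$. This is a finite sum. We have $[\varphi\circ\sigma,g]=[\varphi,g]$, and $[\varphi,g\circ F]=[\K\varphi,g]$ by Lemma \ref{le-LR}.

Let $P^{(i)}$ be the kernel that uses the rule $p$ at cell $i$ and the rule $f$ elsewhere. Denote by $y^a$ the configuration $y$ with $y_0$ replaced by $a$. By Lemma \ref{le-LR}, the density of $\lambda P^{(0)}$ with respect to $\lambda$ is
\[
1+\chi(y)=\sum_{a\in\A}\frac1d\sum_{x\in F^{-1}(y^a)}p(y_0\mid x_{[-r,r]})\:.
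\]
The function $\chi$ is $O(\eps)$, has mean zero, and depends on a bounded interval. Since $Pg-g\circ F=\sum_i(P^{(i)}g-g\circ F)+O(\eps^2)$, we get $\lambda(Pg-g\circ F)=[\chi,g]+O(\eps^2)$.

Set $\varphi=\sum_{t\geq0}\K^t\chi$. As $\chi$ lies in a fixed finite-dimensional space, Lemma \ref{le-nil} shows that the sum has a bounded number of non-zero terms. So $\varphi$ is $O(\eps)$, depends on a bounded interval, and satisfies $\varphi=\chi+\K\varphi$. Write $\varphi$ as the sum of its martingale differences, revealing the cells from left to right. Translate each difference so that its last cell is $0$, and call $\psi$ the sum of the translates. Then $\psi$ is $O(\eps)$ and depends only on $[-m,0]$, with $m\leq C$. Moreover $U_0\psi=0$ and $[\psi,\cdot]=[\varphi,\cdot]$.

Let $\nu$ be the stationary Markov chain of order $m$ with transition probabilities $(1+\psi)/q$. Let $g$ depend on $[i,j]$. Given the cells before $i-m$, the law of the cells of $[i-m,j]$ has density $1+\sum_{k=i-m}^j\psi\circ\sigma^k+O(\eps^2)$. Since $U_0\psi=0$, the indices $k\notin[i,j]$ contribute neither to the mean of $g$ nor to $[\psi,g]$. Hence $\nu(g)=\lambda(g)+[\varphi,g]+O(\eps^2)$. It follows that
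\[
\nu P(g)=\nu(g\circ F)+\nu(Pg-g\circ F)=\lambda(g)+[\K\varphi,g]+[\chi,g]+O(\eps^2)=\nu(g)+O(\eps^2)\:.
\]
Finally, $\nu P(g)-\nu P_u(g)=\nu P_u(N_{\eta-u}g-g)$. The function $N_{\eta-u}g-g$ is $O(\eps)$ and has $\lambda$-mean zero, while $\nu P_u$ is within $O(\eps)$ of $\lambda$ on $[i,j]$. So this difference is $O(\eps^2)$.
\end{proof}

We now increase $r$ a last time, so that $\nu$ has order at most $2r$. The results of Sections \ref{se-branch} and \ref{se-entropy} are used with this new value.

\subsection{Computation of the image measure}\label{sse-filter}

Proposition \ref{pr-nu} compares $\nu P_u$ and $\nu$ on bounded intervals. We need to compare them on intervals longer than $1/\eps$. We compute $\nu P_u$ letter by letter, keeping track of the conditional law of the hidden cells. This is the filtering recursion of Blackwell \cite{blackwell}, which is applied to PCA in \cite[Section 3.1]{MM}.

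Fix $u$ and $y$. For an edge $w$ of the de Bruijn graph, let the corresponding entry of $M(a)$ be $q\,p_u(a\mid w)$ times the transition probability of $\nu$ along $w$. The other entries are zero. We have $M(a)=T(a)+O(\eps)$, and $M(a)$ is at least $c\eps$ on every edge. Let the row $\alpha_0$ be the law of a state under $\nu$. For $i\geq0$, set
\[
\alpha_i=\alpha_0M(y_1)\cdots M(y_i),\qquad Z_i=\alpha_i\one=q^i\,\nu P_u[y_{(0,i]}]\:.
\]
For a branch $x$ of $y$, set
\[
v_i(x)=\alpha_iR_i(x),\qquad \beta_i(x)=\frac{v_i(x)}{\sum_{x'}v_i(x')},\qquad b_i(x)=\beta_i(x)-\frac1d\:.
\]
Up to a small error, $\beta_i(x)$ is the conditional probability that the hidden configuration follows $x$ around position $i$. The function $b_i$ is balanced and depends only on the cells of $x$ in $(-\infty,i+s_1]$. Its norm $|b_i|_2$ depends only on the cells of $y$ in $(-\infty,i+2s]$. For $i\geq1$, we also set
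\[
\Delta_i=q\,\nu P_u(y_i\mid y_{(0,i)})-q\,\nu(y_i\mid y_{(0,i)})\:.
\]
Observe that $U_i\Delta_i=0$. Lastly, define a matrix $Q_i$ indexed by the branches by
\[
\eps\,Q_i(x,x')=L_{i-1}(x)\bigl(M(y_i)-T(y_i)\bigr)R_i(x')\:.
\]
Its entries are bounded. For $x\neq x'$, the term in $T(y_i)$ vanishes by Lemma \ref{le-LR}. So $Q_i(x,x')\geq0$, and $Q_i(x,x')\geq c$ if $x$ is linked to $x'$ at $i$.

\begin{lemm}\label{le-filter}
We have $b_0=O(\eps)$ and $b_i-b_{i-1}=O(\eps)$ for $i\geq1$. For $i>2s$,
\begin{equation}\label{eq-v}
v_i=v_{i-1}(\mathrm{Id}+\eps Q_i)+O(\eps^2|v_{i-1}|_2)\:.
\end{equation}
Moreover, there is an admissible function $\varphi_0$ such that for all $i\geq1$,
\begin{equation}\label{eq-Delta}
\Delta_i=\eps\,\langle b_i,\varphi_0\circ\sigma^i\rangle+O(\eps^2)\:.
\end{equation}
\end{lemm}

\begin{proof}
For $i\leq2s$, Lemma \ref{le-LR} gives $Z_i=1+O(\eps)$ and $v_i(x)=q^{-2r}\rho'+O(\eps)$, so that $b_i=O(\eps)$. For $i\geq2s$, Lemma \ref{le-LR}$(iii)$ gives
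\[
\alpha_i=\alpha_{i-2s}\bigl(T_{i-2s,i}+O(\eps)\bigr)=\sum_xv_{i-2s}(x)L_i(x)+O(\eps Z_{i-2s})\:.
\]
Multiplying by $R_i(x)$, we get $v_i=v_{i-2s}+O(\eps Z_{i-2s})$. Multiplying by $M(y_{i+1})\one-\one$, and using $L_i(x)T(y_{i+1})\one=\rho=L_i(x)\one$, we get $|Z_{i+1}-Z_i|\leq C\eps Z_{i-2s}$. By induction on $i$, for small $\eps$ we have $Z_{i-2s}\leq2Z_i$ and $|Z_{i+1}/Z_i-1|\leq2C\eps$. Therefore, for $i\geq2s$,
\begin{equation}\label{eq-alpha}
\alpha_i=\sum_xv_i(x)L_i(x)+O(\eps Z_i),\qquad Z_i=(1+O(\eps))\,\rho\sum_xv_i(x)\:.
\end{equation}
Since $v_i(x)-v_{i-1}(x)=\alpha_{i-1}(M(y_i)-T(y_i))R_i(x)$, we obtain \eqref{eq-v}, and then $b_i-b_{i-1}=O(\eps)$.

For $i\leq4s+1$, both sides of \eqref{eq-Delta} are $O(\eps^2)$ by Proposition \ref{pr-nu}, whatever the admissible function $\varphi_0$. Let $i\geq4s+1$ and $j=i-2s-1$. We have $Z_i-Z_{i-1}=\alpha_j\zeta_i$, where
\[
\zeta_i=M(y_{j+1})\cdots M(y_{i-1})\bigl(M(y_i)\one-\one\bigr)\:.
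\]
If $M$ is replaced by $T$, this vector vanishes by Lemma \ref{le-LR}. So $\zeta_i=O(\eps)$. We can thus write $\rho^{-1}L_j(x)\zeta_i=\eps\,\phi(\sigma^ix)$, where $\phi$ is bounded, depends on a bounded interval, and does not depend on $i$. Set $\varphi_0=\phi-(\K\phi)\circ F$. By \eqref{eq-alpha},
\[
\Delta_i=\frac{Z_i}{Z_{i-1}}-1-\psi(\sigma^iy)=\eps\,\langle b_i,\varphi_0\circ\sigma^i\rangle+(\eps\K\phi-\psi)(\sigma^iy)+O(\eps^2)\:.
\]
For $i=4s+1$, we know that $\Delta_i=O(\eps^2)$ and $b_i=O(\eps)$, for every $y$. So the function $\eps\K\phi-\psi$ is $O(\eps^2)$, which proves \eqref{eq-Delta}.
\end{proof}

The row sums and the column sums of $Q_i$ have the same average over the branches, which we call $m_i$. By locality, there are admissible functions $\varphi_1,\varphi_2$ such that the row sums and the column sums of $Q_i-m_i\mathrm{Id}$ are $\varphi_1\circ\sigma^i$ and $\varphi_2\circ\sigma^i$. For $k\in\Z$, set
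\[
V_k=\Theta_{\theta'}(S_{k,h'}\varphi_1)+\Theta_{\theta'}(S_{k,h'}\varphi_2)+I_k,\qquad W_k=\Theta_\theta(S_{k,h}\varphi_0)\:.
\]
The next lemma says that the branches remain almost equally likely, except where $y$ is atypical.

\begin{lemm}\label{le-contract}
There is a constant $C_1$ such that $z_k=\max(|b_k|_2-C_1\theta',0)$ satisfies, for all $n\geq1$,
\[
\sum_{k=0}^nz_k^2\leq C\sum_{k=1}^nV_k,\qquad\max_{0\leq k\leq n}|b_k|_2^2\leq C\theta'^2+\frac C{h'}\sum_{k=1}^nV_k\:.
\]
\end{lemm}

\begin{proof}
Set $\xi=\eps h'$, and note that $\xi/\theta'\to0$. Let $k\geq2s$, and let $\bar Q$ be the average of $Q_i-m_i\mathrm{Id}$ over $i\in(k,k+h']$. Its row sums and column sums are $a_1=S_{k,h'}\varphi_1$ and $a_2=S_{k,h'}\varphi_2$. Set $A=|a_1|_2+|a_2|_2$. Iterating \eqref{eq-v} and normalizing, we get
\[
\beta_{k+h'}=\beta_k+\xi\beta_k\bar Q-\xi(\beta_k\bar Q\one)\beta_k+O(\xi^2)\:,
\]
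so that $b_{k+h'}=b_k+\xi b_k\bar Q+O(\xi A+\xi^2)$. For any vector $b$,
\[
\langle b\bar Q,b\rangle=-\frac12\sum_{x\neq x'}\bar Q(x,x')\bigl(b(x)-b(x')\bigr)^2+\frac12\sum_xb(x)^2\bigl(a_1(x)+a_2(x)\bigr)\:.
\]
The first term is never positive. If $I_k=0$, then at least $h'/4-2n_1$ intervals $[i-n_1,i+n_1]$ are contained in $(k,k+h']$ and carry links that connect all the branches. In that case, the first term is at most $-c|b|_2^2$ for every $b$ of sum zero. In all cases, $\langle b_k\bar Q,b_k\rangle\leq(-c+cI_k+A)|b_k|_2^2$. Since $|b_k|_2\leq1$ and $A+I_k\leq2\theta'+3\sqrt{V_k}$, we deduce that
\[
|b_{k+h'}|_2\leq(1-c\xi)|b_k|_2+C\xi\bigl(\theta'+\sqrt{V_k}\bigr)\:.
\]
If $C_1\geq 1$ is large enough, this gives $z_{k+h'}\leq(1-c\xi)z_k+C\xi\sqrt{V_k}$. By convexity,
\[
z_{k+h'}^2\leq(1-c\xi)z_k^2+C\xi V_k\:.
\]
For $k\leq h'+2s$, we have $|b_k|_2\leq C\xi\leq\theta'$, so that $z_k=0$. Summing over $2s\leq k\leq n-h'$, we obtain the first inequality. The second one is clear for $k\leq h'$. For $k>h'$, it follows by averaging the square of the bound $|b_k|_2\leq C_1\theta'+z_j+C\xi$ over $j\in(k-h',k]$.
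\end{proof}

\subsection{Comparison on long intervals}

\begin{prop}\label{pr-source}
For every finite interval $J$, every measure $\mu$ and every $\delta\in[\eps^{0.1},1]$,
\[
\mu\Bigl(\log\frac{\nu P_u[y_J]}{\nu[y_J]}\Bigr)\leq C\eps^{1.04}e_J(\mu)+C\eps\sum_{k\in J}\mu\Bigl(\delta V_k+\frac{W_k}\delta\Bigr)+C\eps^{2.04}|J|+C\eps^{1.1}\:.
\]
\end{prop}

It is essential that the coefficient of $|J|$ is of smaller order than $\eps^2$. This gain comes from Lemma \ref{le-cut}.

\begin{proof}
By translation, we can assume that $J=(0,n]$. Set $V=\sum_{k\in J}\mu(V_k)$ and $t=\eps^{1.04}$. Since $\log(1+z)\leq z$ and $q\,\nu(y_i\mid y_{(0,i)})=1+O(\eps)$, the logarithm is at most
\[
\sum_{i\in J}\Delta_i+C\eps\sum_{i\in J}|\Delta_i|\:.
\]
By \eqref{eq-Delta}, we have $|\Delta_i|\leq C\eps(\theta'+z_i^2/\theta')$. By Lemma \ref{le-contract}, the mean of the second term is at most $C\eps^{2.32}n+C\eps^{1.68}V$.

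Let $s_2=2s_1+\lceil C_0\rceil$. If $i>k+s_2$, Lemma \ref{le-cut} applies to $b_k$ and $\varphi_0\circ\sigma^i$, with the set $B_k=B(k+s_1)\subset(k,k+s_2]$. Write $S_k=S_{k+s_2,h}\varphi_0$, and let $k$ range over $0\leq k\leq n-s_2-h$. We have
\begin{equation}\label{eq-three}
\sum_{i\in J}\Delta_i=\eps\sum_k\langle b_k,S_k\rangle+\frac1h\sum_k\sum_{i=k+s_2+1}^{k+s_2+h}\bigl(\Delta_i-\eps\langle b_k,\varphi_0\circ\sigma^i\rangle\bigr)+\sum_{i\in J}c_i\Delta_i\:,
\end{equation}
where the numbers $c_i$ belong to $[0,1]$, and at most $2h+s_2$ of them are non-zero. Let us bound the three terms, starting with the last one.

\medskip

\emph{Third term.} We have $U_i\Delta_i=0$. For $i\leq2s$, we have $\Delta_i=O(\eps^2)$. For $i>2s$, we have $|\Delta_i|\leq C\eps(|b_{i-2s-1}|_2+\eps)$, and this bound does not depend on $y_i$. By Lemmas \ref{le-ent}$(ii)$ and \ref{le-contract}, the mean of the third term is at most
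\[
t\,e_J(\mu)+\frac{Ch\eps^2}t\Bigl(\theta'^2+\frac V{h'}\Bigr)\leq t\,e_J(\mu)+C\eps^{1.14}+C\eps^{1.16}V\:.
\]

\emph{Second term.} By Lemma \ref{le-filter}, each summand is $O(\eps^2h)$. Its image by $U_{B_k\cup\{i\}}$ is zero, since $U_i$ annihilates its first part and $U_{B_k}$ its second part. By Lemma \ref{le-ent}$(ii)$, the mean of the second term is at most
\[
Ct\,e_J(\mu)+Cn\eps^4h^2/t\leq Ct\,e_J(\mu)+C\eps^{2.04}n\:.
\]

\emph{First term.} We separate the cases $|S_k|_2\leq2\theta$ and $|S_k|_2>2\theta$. By Lemma \ref{le-cut}, neither $|b_k|_2$ nor $|S_k|_2$ depends on the cells of $B_k$. So Lemma \ref{le-ent}$(ii)$ applies to the function equal to $\eps\langle b_k,S_k\rangle$ in the first case and to $0$ in the second, with $M=2\eps\theta|b_k|_2$. The total contribution of the first case is at most
\[
Ct\,e_J(\mu)+\frac{C\eps^2\theta^2}t\,(n\theta'^2+V)\leq Ct\,e_J(\mu)+C\eps^{2.04}n+C\eps^{1.4}V\:.
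\]
In the second case, write $W=W_{k+s_2}$. We have $|S_k|_2\leq2\sqrt W$ and $C_1\theta'\leq\theta\leq\sqrt W$. Hence
\[
\langle b_k,S_k\rangle\leq2\sqrt W\,(\sqrt W+z_k)\leq\delta z_k^2+3W/\delta\:.
\]
By Lemma \ref{le-contract}, this case contributes at most $C\eps\delta V+3\eps\delta^{-1}\sum_{k\in J}\mu(W_k)$. Adding up the bounds, we get the result.
\end{proof}

\section{Ergodicity}\label{se-erg}

\subsection{A Lyapunov function}

We measure entropy relative to the approximate equilibrium $\nu$, in the spirit of Yau's method \cite{yau}. We do so conditionally on everything outside an interval. For $k\geq0$, set $J_k=[-k,k]$ and $G_k(y)=\log(\nu[y_{J_k}]/\lambda[y_{J_k}])$. Define
\[
\Phi_k(\mu)=D\bigl(\mu\,\|\,\nu_{J_k}\otimes\mu_{J_k^c}\bigr)=D(\mu\|\mu U_{J_k})-\mu(G_k),\qquad\Phi(\mu)=\sum_{k\geq0}\frac{\omega_k}\ell\,\Phi_k(\mu)\:.
\]
We have $0\leq\Phi\leq C\ell$. When summing over $k$, we use the identity $\sum_{k\geq|i|}\omega_k/\ell=\omega_i$.

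\begin{prop}\label{pr-lyap}
For every measure $\mu$,
\[
\Phi(\mu P)\leq(1-\eta/20)\,\Phi(\mu)+C\eps^{1.02}\:.
\]
\end{prop}

The proof rests on two lemmas, one for each factor of $P=P_uN_{\eta-u}$. We write $\mu^u=\mu P_u$. Under $\mu^u$, each letter has conditional probability at least $\kappa\eps/2$ given all the other cells. So $\E(\mu^u)\leq C\ell\log(1/\eps)\leq\eps^{-2}$. Furthermore, $\E(\mu^u)$ is non-increasing in $u$.

\begin{lemm}\label{le-step1}
Let $\delta\in(0,1)$. If $\eps$ is small enough in terms of $\delta$, then for all $\mu$ and $u$,
\[
\Phi(\mu^u)\leq(1+C\eps^{1.02})\Phi(\mu)+C\eps^{1.02}\E(\mu^u)+C\delta\eps\,\E(\mu P)+C\eps^{1.02}\:,
\]
where $C$ does not depend on $\delta$.
\end{lemm}

\begin{proof}
Let $X$ have law $\mu$, and let $Y$ be obtained from $X$ by applying $P_u$. Fix $k$, and set $J=J_k$, $J'=J_{k+r}$ and $J''=J_{k+2r}$. By \eqref{eq-chain},
\[
D(\mu^u\|\mu^uU_J)\leq D(\mu^u\|\mu^uU_{J''})\leq e_{J''\setminus J}(\mu^u)+|J|\log q-H(Y_J\mid Y_{\Z\setminus J''})\:.
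\]
The letters of $Y$ outside $J''$ are computed from $X_{\Z\setminus J'}$ and from independent randomness. So the last entropy is at least $H(Y_J\mid X_{\Z\setminus J'})$. Now $Y_J$ is obtained from $X_{J'}$ by a kernel that maps $\nu_{J'}$ to $(\nu P_u)_J$. The data processing inequality, applied conditionally on $X_{\Z\setminus J'}$, gives
\[
-H(Y_J\mid X_{\Z\setminus J'})-\mu^u\bigl(\log\nu P_u[y_J]\bigr)\leq\Phi_{k+r}(\mu)\:.
\]
Therefore
\[
\Phi_k(\mu^u)\leq\Phi_{k+r}(\mu)+e_{J''\setminus J}(\mu^u)+\mu^u\Bigl(\log\frac{\nu P_u[y_J]}{\nu[y_J]}\Bigr)\:.
\]
Multiply by $\omega_k/\ell$ and sum over $k$. The first two terms contribute at most $(1+C/\ell)\Phi(\mu)+C\E(\mu^u)/\ell$. By Proposition \ref{pr-source}, the third one contributes at most
\[
C\eps^{1.04}\E(\mu^u)+C\eps\sum_i\omega_i\,\mu^u\Bigl(\delta V_i+\frac{W_i}\delta\Bigr)+C\eps^{1.02}\:.
\]
The functions $V_i$ and $W_i$ are non-negative and depend on fewer than $1/\eps$ cells. With probability at least $e^{-\eta/\eps}\geq1/2$, the kernel $N_{\eta-u}$ resamples none of these cells. So their means under $\mu^u$ are at most twice their means under $\mu P$. We conclude by applying to $\mu P$ Lemma \ref{le-ld} for $V_i$, and Proposition \ref{pr-kink}, with $\delta^2$ in place of $\delta$, for $W_i$.
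\end{proof}

\begin{lemm}\label{le-step2}
For all $\mu$ and $u$, we have
\[
\Phi(\mu P)\leq\Phi(\mu^u)-\frac12\int_u^\eta\E(\mu^t)\,dt+C\ell\eps^3,\qquad\Phi(\mu)\leq2\E(\mu)+C\ell\eps^2\:.
\]
\end{lemm}

\begin{proof}
Fix $J=J_k$. Let $\tilde\mu^t$ be obtained from $\mu^u$ by running the resampling during a time $t-u$, on the cells of $J$ only. The measure $m=\tilde\mu^tU_J$ does not depend on $t$. The density $g_t$ of $\tilde\mu^t$ with respect to $m$ is bounded away from $0$ and $\infty$, and its derivative is $\sum_{i\in J}(U_ig_t-g_t)$. Hence
\[
\frac d{dt}D(\tilde\mu^t\|m)=-\sum_{i\in J}m\bigl((g_t-U_ig_t)(\log g_t-\log U_ig_t)\bigr)=-e_J(\tilde\mu^t)\:.
\]
We pass from $\tilde\mu^t$ to $\mu^t$ by resampling outside $J$, which commutes with all the $U_i$. Therefore
\[
D(\mu^\eta\|\mu^\eta U_J)\leq D(\mu^u\|\mu^uU_J)-\int_u^\eta e_J(\mu^t)\,dt\:.
\]
Changing one letter changes $G_k$ by $O(\eps)$. So Lemma \ref{le-ent}$(ii)$ gives
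\[
-\frac d{dt}\mu^t(G_k)=\sum_{i\in J}\mu^t(G_k-U_iG_k)\leq\frac12\,e_J(\mu^t)+C\eps^2|J|\:.
\]
Integrating in $t$ and summing over $k$, we obtain the first inequality.

The function $e^{G_k}$ is a product of $|J|$ factors $1+O(\eps)$, each of which has mean $1$ in its last letter. Integrating from right to left, we get $\lambda(e^{-G_k})\leq(1+C\eps^2)^{|J|}$. By Lemma \ref{le-ent}$(i)$, we have $\Phi_k(\mu)\leq2e_J(\mu)+C\eps^2|J|$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr-lyap}]
Divide $[0,\eta/2]$ into $n=\lceil4\log_2(1/\eps)\rceil$ intervals of equal length. If $\E(\mu^t)$ loses at most half of its value along one of them, let $u$ be the left end of that interval. We then have $\int_u^{\eta/2}\E(\mu^t)\,dt\geq\eta\,\E(\mu^u)/(4n)$. Otherwise, take $u=\eta/2$, so that $\E(\mu^u)\leq2^{-n}\eps^{-2}\leq\eps^2$. In both cases, for small $\eps$,
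\[
C\eps^{1.02}\E(\mu^u)\leq\frac12\int_u^{\eta/2}\E(\mu^t)\,dt+\eps^2\:.
\]
We also have $\int_{\eta/2}^\eta\E(\mu^t)\,dt\geq\eta\,\E(\mu P)/2$. In Lemma \ref{le-step1}, choose the constant $\delta$ so that $C\delta\eps\leq\eta/8$. Together with the first inequality of Lemma \ref{le-step2}, we get
\[
\Phi(\mu P)\leq(1+C\eps^{1.02})\Phi(\mu)-\frac\eta8\,\E(\mu P)+C\eps^{1.02}\:.
\]
The second inequality of Lemma \ref{le-step2}, applied to $\mu P$, now gives
\[
(1+\eta/16)\,\Phi(\mu P)\leq(1+C\eps^{1.02})\Phi(\mu)+C\eps^{1.02}\:,
\]
which implies the result for small $\eps$.
\end{proof}

\subsection{Local changes are forgotten}

The last step is a block contraction argument of Dobrushin type, see \cite{MS} for criteria of this kind for PCA.

\begin{proof}[Proof of Theorem \ref{th-main}]
Set $\tau=\lceil40\,\eta^{-1}\log(1/\eps)\rceil$, and observe that $r\tau\leq\ell$ for small $\eps$. By Proposition \ref{pr-lyap}, for every measure $\mu$,
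\[
\Phi(\mu P^\tau)\leq C\ell\eps^2+C\eps^{0.02}\leq C\eps^{0.02}\:.
\]
Let $x,x'$ differ only on $[0,\ell)$, and set $\mu=P^\tau(x,\cdot)$ and $\mu'=P^\tau(x',\cdot)$. These two measures have the same marginal outside $J=[-\ell,2\ell)$. The indices $k\in[2\ell,3\ell)$ have total weight at least $c$ in $\Phi$. So one of them satisfies $\Phi_k(\mu)+\Phi_k(\mu')\leq C\eps^{0.02}$. Since $J\subset J_k$, the two entropies are relative to the same measure $\nu_{J_k}\otimes\mu_{J_k^c}$. Pinsker's inequality gives
\begin{equation}\label{eq-tv}
\|\mu-\mu'\|\leq C\eps^{0.01}\:.
\end{equation}

For a local function $g$, let $o_j(g)$ be the largest variation of $g$ between two configurations that differ only on $[j\ell,(j+1)\ell)$. Set $o(g)=\sum_jo_j(g)$. We have $\mu(U_Jg)=\mu'(U_Jg)$, and $|g-U_Jg|\leq o_{-1}(g)+o_0(g)+o_1(g)$. By \eqref{eq-tv},
\[
o_0(P^\tau g)\leq C\eps^{0.01}\bigl(o_{-1}(g)+o_0(g)+o_1(g)\bigr)\:.
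\]
The same holds around every block. So for small $\eps$, we have $o(P^\tau g)\leq\eps^{0.005}o(g)$.

Let $\pi$ be an invariant measure, which exists by compactness. Let $g$ be the indicator of an event depending on the cells of $B$, so that $o(g)\leq|B|$. A Markov kernel does not increase $\sup g-\inf g$, and this quantity is at most $o(g)$. For any initial measure $\mu$, we obtain
\[
|\mu P^t(g)-\pi(g)|\leq\sup P^tg-\inf P^tg\leq|B|\;\eps^{0.005\lfloor t/\tau\rfloor}\leq|B|\;\eps^{-1}e^{-c\eps t}\:.\qedhere
\]
\end{proof}

\section{Strong noise}\label{se-strong}

For permutative CA, a positive doubly stochastic zero-range noise gives ergodicity at every intensity \cite{MST}. One could hope that Theorem \ref{th-main} also holds at every intensity. This is not so, even for zero-range noise.

We use the theorem of G\'acs \cite{gacs} in the following form. There exist an alphabet $\mathcal B$, a CA of radius $1$ on $\mathcal B^{\Z}$ with local rule $f_0$, and $\eps_1>0$, such that every PCA of radius $1$ in which each cell follows $f_0$ with probability at least $1-\eps_1$ is non-ergodic.

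\begin{prop}
There exist a positively expansive CA on $\Z$ and a positive zero-range noise such that the noisy CA is not ergodic.
\end{prop}

\begin{proof}
Identify $\mathcal B$ with a cyclic group, and take $\A=\mathcal B^3$. Write the letter of cell $i$ as $(a_i,u_i,v_i)$, and set
\[
F(x)_i=\bigl(f_0(a_{i-1},a_i,a_{i+1})+u_{i-1}+v_{i+1},\ a_{i-1}+u_{i+1},\ a_{i+1}+v_{i-1}\bigr)\:.
\]
Given $x_i$ and $x_{i+1}$, the letter $F(x)_i$ determines $a_{i-1}$ and $v_{i-1}$, and then $u_{i-1}$. The situation on the other side is symmetric. So $F$ is bipermutative with neighborhood $\{-1,0,1\}$, hence positively expansive.

Let the noise replace $(a,u,v)$ by $(a+\xi_1,\xi_2,\xi_3)$, where the $\xi_j$ are independent, have full support, and vanish with probability at least $1-\eps_1/3$. It is zero-range and positive. Start with the variables $u_i,v_i$ independent and distributed as the $\xi_j$. At each step they are drawn afresh, and each of them enters the first component of exactly one cell. So the first component evolves according to $f_0$ with independent additive errors, of probability at most $\eps_1$. It is not ergodic, and neither is the whole PCA.
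\end{proof}

\section{Open issues}

In Theorem \ref{th-main}, the threshold $\eps_0$ depends on $\kappa$. We do not know whether all the positive-rates PCA of a given radius that are close enough to an expanding CA are ergodic. In particular, the theorem does not decide the ergodicity of all positive-rates PCA with two letters and two neighbors, for which we refer to \cite{toom,casse}. The bound on the speed of convergence cannot be uniform in $\kappa$, since some configurations may be almost absorbing when $\kappa$ is small.

A second question concerns reversible CA that are expansive in the two-sided sense. Each configuration then has a single branch, and Lemma \ref{le-nil} fails. A local bias created by the noise is spread out by the dynamics instead of being erased, and the construction of Proposition \ref{pr-nu} no longer gives a local function. Are such automata also ergodic under every weak local noise with comparable error probabilities?

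\begin{thebibliography}{99}

\bibitem{blackwell} D.~Blackwell. The entropy of functions of finite-state Markov chains. In \emph{Transactions of the First Prague Conference on Information Theory}, pages 13--20, 1957.

\bibitem{casse} J.~Casse. Ergodicity of some probabilistic cellular automata with two letters alphabet via random walks. arXiv:2212.02176, 2022.

\bibitem{gacs} P.~G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.}, 103:45--267, 2001.

\bibitem{hedlund} G.~A. Hedlund. Endomorphisms and automorphisms of the shift dynamical system. \emph{Math. Systems Theory}, 3:320--375, 1969.

\bibitem{HS} R.~Holley and D.~Stroock. In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state. \emph{Comm. Math. Phys.}, 55:37--45, 1977.

\bibitem{kurka} P.~K\r{u}rka. \emph{Topological and Symbolic Dynamics}. Soci\'et\'e Math\'ematique de France, 2003.

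\bibitem{MS} C.~Maes and S.~Shlosman. Ergodicity of probabilistic cellular automata: a constructive criterion. \emph{Comm. Math. Phys.}, 135:233--251, 1991.

\bibitem{MM} J.~Mairesse and I.~Marcovici. Probabilistic cellular automata and random fields with i.i.d. directions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50:455--475, 2014.

\bibitem{MST} I.~Marcovici, M.~Sablik, and S.~Taati. Ergodicity of some classes of cellular automata subject to noise. \emph{Electron. J. Probab.}, 24(41):1--44, 2019.

\bibitem{MT} I.~Marcovici and S.~Taati. Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful. arXiv:2605.16904, 2026.

\bibitem{taati} S.~Taati. Reversible cellular automata in presence of noise rapidly forget everything. In \emph{Proceedings of AUTOMATA 2021}, 2021.

\bibitem{toom} A.~Toom, N.~Vasilyev, O.~Stavskaya, L.~Mityushin, G.~Kurdyumov, and S.~Pirogov. Discrete local Markov systems. In \emph{Stochastic Cellular Systems: Ergodicity, Memory, Morphogenesis}. Manchester University Press, 1990.

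\bibitem{yau} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.}, 22:63--80, 1991.

\end{thebibliography}

\end{document}
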